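\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\triv}{\{1\}}
\newcommand{\inv}{^{-1}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\QZ}{QZ}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title[Expansive sets and dense subgroups]{Expansive finite sets and dense
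subgroups of almost simple locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Reid and Wesolek introduced the class $\Rs$ of robustly monolithic
groups and proved that it is closed under taking non-discrete dense locally
compact subgroups. We give a short proof of their theorem, in which the only
quoted result is van Dantzig's theorem. The proof rests on a characterization:
a non-discrete totally disconnected locally compact group lies in $\Rs$ exactly
when each of its non-trivial subnormal subgroups has a finitely generated
subgroup acting expansively on the whole group. The characterization also gives
a short proof that membership in $\Rs$ is detected by large compactly generated
open subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
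Simplicity, simplicity, simplicity!

\hfill\upshape (Henry David Thoreau, \emph{Walden}, 1854)
\end{minipage}
\end{flushright}

\medskip

How much simplicity survives in a dense subgroup of a topologically simple
group? For abstract subgroups the answer can be none, as dense free subgroups
show. The question becomes more interesting when the subgroup has a non-discrete
locally compact topology of its own. A locally compact group $H$ is a
\textit{dense locally compact subgroup} of $G$ if there is a continuous,
injective homomorphism $H\to G$ with dense image. Among totally disconnected
locally compact (\tdlc) groups, non-discrete examples come from local Sylow
theory \cite{Reid} and from groups acting on trees \cite{LeBou}.

Write $\Ss$ for the class of compactly generated, topologically simple,
non-discrete \tdlc groups. A non-discrete dense locally compact subgroup of a
member of $\Ss$ need be neither compactly generated nor topologically simple.
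Caprace, Reid and Wesolek \cite{CRW} discovered that it nevertheless belongs to
a class $\Rs\supset\Ss$ of almost simple groups, and that $\Rs$ is closed under
this operation. The class has since been used in \cite{CLB_micro,GR,Reid_open}.
Our purpose is to prove the closure property directly from the definitions.

\subsection{Robustly monolithic groups}

The \textit{monolith} $\Mon(G)$ of a topological group $G$ is the intersection
of its non-trivial closed normal subgroups, and $G$ is \textit{monolithic} when
$\Mon(G)\neq\triv$. A \tdlc group is \textit{regionally expansive} when it has
open subgroups $W\leq O$, with $W$ compact and $O$ compactly generated, such
that $\bigcap_{g\in O}gWg\inv=\triv$.

\begin{defn}[{\cite[Definition~1.1.1]{CRW}}]
The class $\Rs$ of \emph{robustly monolithic} groups consists of the monolithic
\tdlc groups $G$ for which $\Mon(G)$ is topologically simple, regionally
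expansive and non-discrete.
\end{defn}

The main theorem of \cite{CRW}, stated there as Theorems~1.1.2 and~5.4.1, is the
following.

\begin{thm}[See Theorem~\ref{thm:dense}]\label{intro:dense}
If $G\in\Rs$ and $H$ is a non-discrete dense locally compact subgroup of $G$,
then $H\in\Rs$.
\end{thm}

Our approach is to replace the conditions defining $\Rs$ by a single condition
on finite sets. Call a finite subset $F$ of a \tdlc group \textit{expansive} if
some compact open subgroup has no non-trivial subgroup normalized by $F$.

\begin{thm}[See Corollary~\ref{cor:char}]\label{intro:char}
A non-discrete \tdlc group $G$ lies in $\Rs$ if and only if every non-trivial
subnormal subgroup of $G$, closed or not, contains an expansive subset of $G$.
\end{thm}

This condition is well suited to dense embeddings $H\to G$. A finite subset of
$H$ that is expansive in $G$ is plainly expansive in $H$. We therefore only have
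to find expansive sets in certain abstract subgroups of $G$, and for that the
topology of $H$ is irrelevant.

The same condition gives a short proof of \cite[Theorems~1.1.3 and~5.2.2]{CRW}.

\begin{thm}[See Theorem~\ref{thm:regional}]\label{intro:regional}
Suppose that a \tdlc group $G$ is the union of a directed system $(O_i)_{i\in I}$
of compactly generated open subgroups. Then $G\in\Rs$ if and only if $O_j\in\Rs$
for all sufficiently large $j$.
\end{thm}

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{intro:dense} known to us is the original
one. It relies on four groups of auxiliary results.
\begin{enumerate}[label=(\alph*)]
\item The quasi-center of $\Mon(G)$ is shown to be trivial by way of groups with
small invariant neighborhoods (\cite[Lemma~4.1.7]{CRW},
\cite[Proposition~4.3]{CM}).
\item Regional expansiveness is carried from $\Mon(G)$ to $G$ by results on
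normal compressions and overgroups
(\cite[4.4.1--4.4.3 and Proposition~5.1.2]{CRW}).
\item It is carried from $G$ to $H$, and from $\Mon(G)$ to $\Mon(H)$, by results
on cocompact subgroups (\cite[Lemma~2.1.8 and Proposition~4.4.4]{CRW},
\cite{MS}).
\item Minimal closed normal subgroups are obtained from Cayley--Abels graphs and
Zorn's lemma (\cite[Theorem~2.1.2 and Lemma~4.2.2]{CRW},
\cite[Proposition~2.5]{CM}).
\end{enumerate}
Here (a) and (b) are settled together by one short argument
(Proposition~\ref{prop:ample}). Step (c) is unnecessary, because we work with
finite sets. In place of (d), we exhibit a compact set that avoids the identity
and meets every non-trivial normal subgroup. The original proof of
Theorem~\ref{intro:regional} uses, in addition, [A]-semisimplicity, the theory
of \cite{CRW1}, and a structure theorem for characteristically simple groups
\cite[\S4.3 and \S4.5]{CRW}. None of these is needed below.

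Several of our ideas are borrowed, although we prove everything we use.
Lemma~\ref{lem:finite} is a standard generation argument; compare
\cite[Proposition~4.1]{CRW2} and \cite[Lemma~4.1.5]{CRW}. Its use against a
dense quasi-center goes back to Barnea--Ershov--Weigel \cite[Theorem~4.8]{BEW}
and recurs in \cite{CRW}. Our compactness argument is a graph-free version of
that of Caprace--Monod \cite[Proposition~2.5]{CM}, who credit Burger--Mozes
\cite[Lemma~1.4.1]{BM}; the device of conjugating out of a compact open subgroup
by a single generator also appears in \cite[Proposition~7.3.1]{CRW}.
Proposition~\ref{prop:ample}(iii) is a form of \cite[Lemma~5.1.4]{CRW}, and we
follow \cite{CRW} in proving that a monolith is simple by showing that it is
itself monolithic. Finally, our proof of Theorem~\ref{intro:regional} is close
in spirit to the study of Chabauty neighborhoods in \cite{CLB_covol}. We have
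not seen Theorem~\ref{intro:char} stated elsewhere.

\subsection{Structure of article}

Section~2 fixes notation and proves the generation lemma. Section~3 shows that a
group with enough expansive sets lies in $\Rs$. Section~4 finds such sets and
completes the proofs of Theorems~\ref{intro:dense} and~\ref{intro:char}.
Section~5 contains two complements, including Theorem~\ref{intro:regional}, and
is not needed for the main theorem.

\section{Preliminaries}

\subsection{Notation}

Topological groups are Hausdorff. Subgroups carry the induced topology and are
\emph{not} assumed to be closed. We use van Dantzig's theorem
\cite[Theorem~7.7]{HR} freely: every identity neighborhood of a \tdlc group
contains a compact open subgroup. For a subgroup $U$ and a subset $X$ of a
group, put
\[
\Core_X(U):=\bigcap_{g\in\grp{X}}gUg\inv .
\]
This is the largest subgroup of $U$ normalized by $X$.

For $L\leq G$, the \textit{quasi-centralizer} $\QC_G(L)$ is the group of
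elements of $G$ whose centralizer in $L$ is open in $L$. It is normal in $G$ if
$L$ is. The \textit{quasi-center} of $L$ is $\QZ(L):=\QC_L(L)$.

\subsection{From compact sets to finite sets}

\begin{lem}\label{lem:finite}
Let $U$ be a compact open subgroup of a \tdlc group $G$, and let $X\subseteq G$
be compact with $X=X\inv=UXU$. If $D\leq G$ satisfies $X\subseteq DU$, then
there is a finite set $F\subseteq D\cap X$ with $\Core_F(U)=\Core_X(U)$.
\end{lem}

\begin{proof}
The set $X$ is a union of finitely many cosets $xU$, each of which meets $D$.
Hence $X=FU$ for a finite set $F\subseteq D\cap X$. Since $UX=X$, induction
gives $X^n=F^nU$ for all $n\geq1$, so $\grp{X}\subseteq\grp{F}U$. The groups
$\grp{X}$ and $\grp{F}$ therefore produce the same conjugates of $U$.
\end{proof}

\section{Expansive sets}

\subsection{Definition and first properties}

\begin{defn}
A finite subset $F$ of a \tdlc group $G$ is \emph{expansive} in $G$ if
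$\Core_F(U)=\triv$ for some compact open subgroup $U$ of $G$. We call $U$ a
\emph{witness} for $F$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $F$ be expansive in $G$, with witness $U$.
\begin{enumerate}
\item The group $G$ is regionally expansive, and $\CC_G(F)$ is discrete.
\item The compact set
$A:=\big(\bigcup_{f\in F\cup F\inv}fUf\inv\big)\setminus U$
meets every non-discrete subgroup of $G$ normalized by $F$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), both $\CC_U(F)$ and the normal core of $U$ in $\grp{F\cup U}$ lie in
$\Core_F(U)=\triv$. For (ii), if $F$ normalizes $L$ and $L$ misses $A$, then $F$
normalizes $L\cap U$. Hence $L\cap U=\triv$ and $L$ is discrete.
\end{proof}

\subsection{A criterion for being robustly monolithic}

\begin{prop}\label{prop:criterion}
Let $H$ be a non-discrete \tdlc group.
\begin{enumerate}
\item If every non-trivial $N\normal H$ contains an expansive subset of $H$,
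then $H$ is monolithic and $\Mon(H)$ is non-discrete.
\item If $D$ contains an expansive subset of $H$ whenever
$\triv\neq D\normal N\normal H$, then $H\in\Rs$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). Let $L$ and $N$ be normal in $H$, with $L$ non-discrete and $N$
non-trivial. We claim that $L\cap N$ is non-discrete. Take an expansive set
$F\subseteq N$. For each $f\in F$, the continuous map $l\mapsto[f,l]$ sends $L$
into $L\cap N$. If $L\cap N$ were discrete, then $\CC_L(F)$ would be open in $L$
and hence non-discrete, contrary to Lemma~\ref{lem:basic}(i).

By induction, starting from $L=H$, every finite intersection of non-trivial
normal subgroups of $H$ is non-discrete. Fix one expansive subset of $H$, and
let $A\subseteq H\setminus\triv$ be the compact set given by
Lemma~\ref{lem:basic}(ii). As $N$ ranges over the non-trivial closed normal
subgroups, the compact sets $A\cap N$ have the finite intersection property.
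Thus $A$ meets $\Mon(H)$. The monolith is then a non-trivial normal subgroup, so
it is non-discrete.

\medskip\noindent
(ii). Taking $D=N$ shows that (i) applies to $H$, so $S:=\Mon(H)$ is
non-discrete. A subset of $S$ that is expansive in $H$ with witness $U$ is
expansive in $S$ with witness $U\cap S$. Every non-trivial normal subgroup of
$S$ therefore contains an expansive subset of $S$. Hence $S$ is regionally
expansive by Lemma~\ref{lem:basic}(i) and monolithic by (i). Now $\Mon(S)$ is a
non-trivial closed normal subgroup of $H$ contained in $S$, so $\Mon(S)=S$. That
is, $S$ is topologically simple.
\end{proof}

\section{Subgroups of robustly monolithic groups}

\subsection{Ample subgroups}

\begin{defn}
Let $G\in\Rs$. A subgroup $D\leq G$ is \emph{ample} if $\Mon(G)\leq\ol{D}$.
\end{defn}

Dense subgroups and non-trivial normal subgroups are ample. If $D$ is ample and
$U$ is an open subgroup, then $\Mon(G)U\subseteq\ol{D}U=DU$.

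\begin{prop}\label{prop:ample}
Let $G\in\Rs$ and $M:=\Mon(G)$.
\begin{enumerate}
\item There are a compact open subgroup $U\leq G$ and a compact set
$X=X\inv=UXU\subseteq MU$ such that $\Core_X(U)=\triv$. Every ample subgroup
contains an expansive subset of $G$.
\item We have $\QC_G(M)=\triv$. In particular, $\CC_G(M)=\QZ(G)=\triv$.
\item A non-trivial subgroup of $G$ normalized by an ample subgroup is ample.
\end{enumerate}
\end{prop}

\begin{proof}
(i) and (ii). As $M$ is regionally expansive, we can choose a compact symmetric
set $Y$ generating an open subgroup $O$ of $M$, and a compact open subgroup $U$
of $G$, such that $\Core_Y(U\cap M)=\triv$. Put $X:=UYU\subseteq MU$ and
$K:=\Core_X(U)$. Since $O$ normalizes $K$ and $M$ is normal,
\[
[K,O]\leq K\cap M\leq\Core_Y(U\cap M)=\triv .
\]
Thus $K$ lies in the normal subgroup $Q:=\QC_G(M)$. Moreover, by
Lemma~\ref{lem:finite}, every ample subgroup contains a finite set $F$ with
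$\Core_F(U)=K$. It therefore suffices to show that $Q=\triv$.

Otherwise $Q$ is ample, and we can take such a set $F$ inside $Q$. Being finite,
$F$ centralizes an open subgroup of $U\cap M$. That subgroup lies in
$\Core_F(U)\cap M=K\cap M=\triv$. This is impossible, because $M$ is
non-discrete.

\medskip\noindent
(iii). Let $D\neq\triv$ be normalized by an ample subgroup. The normalizer of
$\ol{D}$ is closed, so it contains $M$. By (ii) we obtain
$\triv\neq[\ol{D},M]\leq\ol{D}\cap M$. Hence $\ol{D}\cap M$ is a non-trivial
closed normal subgroup of $M$, and so equals $M$.
\end{proof}

\subsection{Passing to a dense subgroup}

\begin{thm}\label{thm:dense}
Let $G\in\Rs$, let $H$ be a non-discrete locally compact group, and let
$\psi\colon H\to G$ be a continuous, injective homomorphism whose image is
dense, or merely ample. Then $H\in\Rs$ and $\QZ(H)=\triv$, and every non-trivial
subnormal subgroup of $H$ contains an expansive subset of $H$.
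\end{thm}

\begin{proof}
The group $H$ is totally disconnected, since it injects continuously into $G$.
Let $D$ be a non-trivial subnormal subgroup of $H$. Applying
Proposition~\ref{prop:ample}(iii) down a subnormal series from $\psi(H)$, we see
that $\psi(D)$ is ample. By Proposition~\ref{prop:ample}(i), there is a finite
set $F\subseteq D$ such that $\psi(F)$ is expansive in $G$, say with witness
$U$. As $\psi$ is injective, any compact open subgroup of $\psi\inv(U)$ is a
witness for $F$ in $H$. Proposition~\ref{prop:criterion}(ii) now gives
$H\in\Rs$, and Proposition~\ref{prop:ample}(ii), applied to $H$, gives
$\QZ(H)=\triv$.
\end{proof}

This proves Theorem~\ref{intro:dense}. The case $H=G$, together with
Proposition~\ref{prop:criterion}(ii), is the announced characterization.

\begin{cor}\label{cor:char}
A non-discrete \tdlc group $G$ lies in $\Rs$ if and only if each of its
non-trivial subnormal subgroups contains an expansive subset of $G$. \qed
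\end{cor}

\section{Complements}

\subsection{Comparing the monoliths}

The proof of \cite[Theorem~5.4.1]{CRW} passes through the following fact, which
we did not need. The point to check, left implicit there, is that $\psi(H)$
meets $\Mon(G)$ non-trivially.

\begin{cor}
In the setting of Theorem~\ref{thm:dense}, we have $\ol{\psi(\Mon(H))}=\Mon(G)$.
\end{cor}

\begin{proof}
Let $M:=\Mon(G)$ and let $U\leq G$ be compact and open. The subgroup
$H_0:=\psi\inv(MU)$ is open in $H$, and its image is ample because $MU$ is an
open set containing $M$. Hence $H_0\in\Rs$ by Theorem~\ref{thm:dense}. For each
open $V\normal U$, the group $\psi\inv(MV)$ is open and normal in the
non-discrete group $H_0$, so it contains $\Mon(H_0)$. The groups $MV$ intersect
in $M$. Thus the closed normal subgroup $\psi\inv(M)$ of $H$ is non-trivial, and
so it contains $\Mon(H)$. On the other hand, $\psi(\Mon(H))$ is ample by
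Proposition~\ref{prop:ample}(iii).
\end{proof}

\subsection{Passing to large open subgroups}

We shall use that a discrete normal subgroup of a topological group $L$ lies in
$\QZ(L)$, by continuity of conjugation. Compact generation of the subgroups
$O_i$ plays no role in the argument.

\begin{thm}\label{thm:regional}
Let a \tdlc group $G$ be the union of a directed system $(O_i)_{i\in I}$ of open
subgroups. Then $G\in\Rs$ if and only if there is $i\in I$ with $O_j\in\Rs$ for
all $j\geq i$.
\end{thm}

\begin{proof}
Suppose that $O_j\in\Rs$ for all $j\geq i$, so that $G$ is non-discrete. Given a
non-trivial subnormal subgroup $D$ of $G$, choose $j\geq i$ with
$D\cap O_j\neq\triv$. By Corollary~\ref{cor:char}, the group $D\cap O_j$
contains a set that is expansive in $O_j$, and hence in $G$. The same corollary
gives $G\in\Rs$.

\medskip

Conversely, let $G\in\Rs$, and take $U$ and $X$ from
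Proposition~\ref{prop:ample}(i). Call a subgroup $D\leq G$ \emph{thick} if
$X\subseteq DU$, that is, if $D$ meets each of the finitely many open cosets
$xU$ with $x\in X$. Ample subgroups are thick. By Lemma~\ref{lem:finite}, a
thick subgroup contains an expansive set $F\subseteq X$ with witness $U$.
Lemma~\ref{lem:basic}(ii) then shows that the compact set $B:=X^2\setminus U$
has the following property:
\begin{equation}\label{eq:B}
\text{$B$ meets every non-discrete subgroup normalized by a thick subgroup.}
\tag{$*$}
\end{equation}

For $a,b\in B$ and $j\in I$, define
\[
N_j(a):=\grp{gag\inv\mid g\in O_j},\qquad
D_j(a,b):=\grp{nbn\inv\mid n\in N_j(a)}.
\]
These groups increase with $j$. The union $\bigcup_jN_j(a)$ is a non-trivial
normal subgroup of $G$, and it normalizes $\bigcup_jD_j(a,b)$. The latter union
is thus ample by Proposition~\ref{prop:ample}(iii), so some $D_j(a,b)$ is thick.
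Thickness of $D_j(a,b)$ is certified by finitely many words in $a$, $b$ and
elements of $O_j$ lying in prescribed open sets, so it is an open condition on
$(a,b)$. Since $B\times B$ and $X$ are compact, there is $i\in I$ such that
$X\subseteq O_i$ and $D_i(a,b)$ is thick for all $a,b\in B$.

Fix $j\geq i$ and let $\triv\neq N\normal O_j$. Since
$\QZ(O_j)\leq\QZ(G)=\triv$, the group $N$ is non-discrete. By \eqref{eq:B} it
contains some $a\in B$, and hence it contains $N_i(a)\geq D_i(a,a)$. Every
non-trivial normal subgroup of $O_j$ is therefore thick. Now $\QZ(N)$ is normal
in $O_j$, and it contains no expansive set by Lemma~\ref{lem:basic}(i), as each
of its finite subsets centralizes an open subgroup of $N$. Thus $\QZ(N)=\triv$.

Finally, let $\triv\neq D\normal N$. Then $D$ is non-discrete, so it contains
some $b\in B$ by \eqref{eq:B}. Hence $D$ contains the thick subgroup $D_i(a,b)$,
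and with it an expansive set with witness $U\leq O_j$.
Proposition~\ref{prop:criterion}(ii) gives $O_j\in\Rs$.
\end{proof}

\end{document}
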